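\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Int}{int}

\title{Chern classes of vanishing cycles by polynomial division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the formula, conjectured by Ohmoto and proved by Liao, for the Chern-Schwartz-MacPherson class of the Milnor number function of a holomorphic map with at most ICIS. Up to sign, this class is the remainder left when the Chern polynomial of the source is divided by that of the target.
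\end{abstract}

\maketitle

\section{Introduction}

The Riemann-Hurwitz formula computes the total ramification of a map of curves from the Chern classes of its source and target. Liao \cite{Liao} has recently extended it to an identity of Chern classes for maps in any dimension with at most isolated complete intersection singularities (ICIS). The purpose of this paper is to give a simpler proof of that identity.

Let $f:M\to N$ be a flat holomorphic map between complex manifolds of dimensions $m$ and $n$, and put $l=m-n$. Suppose that the fibres have at most isolated singularities, so that the critical set $C$ of $f$ meets each fibre in a discrete set. The germ of $f$ at any $x\in M$ then defines an ICIS, whose Milnor fibre has the homotopy type of a wedge of $\mu_f(x)$ spheres of dimension $l$ \cite{Hamm,Loo}. The Euler characteristic of this fibre is
\[
\chi_f(x)=1+(-1)^l\mu_f(x).
\]
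The function $\mu_f$ vanishes outside $C$ and is constructible (Proposition \ref{prop:constructible}), so it has a Chern-Schwartz-MacPherson class $c_*(\mu_f)$ in the integral Borel-Moore homology $H_*(M)$. Write $\bar c_i(f)=c_i(TM-f^*TN)$.

\begin{mainthm}[Liao \cite{Liao}]
For every map $f$ as above,
\begin{align}
(-1)^lc_*(\mu_f)&=\Big(c(f^*TN)\cdot\big(1+\bar c_1(f)+\cdots+\bar c_l(f)\big)-c(TM)\Big)\cap[M]\tag{$\ast$}\\
&=\Big(-c(f^*TN)\cdot\sum_{i>l}\bar c_i(f)\Big)\cap[M].\notag
\end{align}
\end{mainthm}

No properness, algebraicity or genericity is assumed. Both sides vanish if $n=0$, so from now on $n\geq1$.

\begin{remark}
According to \cite{Liao}, Ohmoto conjectured $(\ast)$ in his work on higher Thom polynomials and had a topological proof under stronger hypotheses; see \cite[\S4]{Ohm} for the context. For compact $M$ and $N$, taking degrees in $(\ast)$ gives the formula of Yomdin and Nakai \cite{Yom,Nak}.
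\end{remark}

Liao's proof constructs the characteristic cycle of $\chi_f$. It starts from the relative conormal space, applies a chain of deformations to the normal cone based on the theory of maps without blowup, and checks that a local intersection number survives each deformation. Our point is that this cycle never has to be determined, because a divisibility property of its Chern class is enough.

To state the property, identify $H_{2k}(M)$ with $H^{2m-2k}(M)$ and let $R=H^{\rm even}(M)$. For a constructible function $\alpha$ and a vector bundle $F$ of rank $r$ on $M$, define polynomials in $R[t]$ by
\[
c(\alpha;t)=\sum_k c_*(\alpha)_k\,t^k,\qquad c(F;t)=\sum_k c_{r-k}(F)\,t^k,
\]
where $c_*(\alpha)_k$ is the component of $c_*(\alpha)$ in $H_{2k}(M)$. In particular $c(1_M;t)=c(TM;t)$.

\begin{theorem}[Propositions \ref{prop:twist} and \ref{prop:zero}]\label{thm:div}
The polynomial $c(\chi_f;t)$ is divisible by $c(f^*TN;t)$ in $R[t]$.
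\end{theorem}

The divisor is monic of degree $n$, while $c(\mu_f;t)$ has degree less than $n$ because $\dim C<n$. So $(-1)^{l+1}c(\mu_f;t)$ is the remainder of $c(TM;t)$ on division by $c(f^*TN;t)$, and at $t=1$ this is $(\ast)$.

Theorem \ref{thm:div} says that one cohomology class on the projective bundle $\mathbf P(f^*T^*N)$ is zero. We represent this class by pulling back the characteristic cycle of $\chi_f$ along $df$. Each coefficient of the resulting cycle counts the vanishing cycles of $\chi_f$ for a function $g\circ f$, with $g$ a local coordinate on $N$. The count is zero because, locally, $\chi_f$ has the same Euler integral on all fibres of $f$.

\begin{example}
For $n=1$, Theorem \ref{thm:div} says that $-c_1(f^*TN)$ is a root of $c(\chi_f;t)$. This is the classical formula \cite[Example 14.1.5]{Ful}
\[
c_m(T^*M\otimes f^*TN)\cap[M]=\sum_{x\in C}\mu_f(x)[x].
\]
\end{example}

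We use no result of \cite{Liao}, but we borrow from \cite[\S4]{Liao} the section $\widetilde{df}$ over $\mathbf P(f^*T^*N)$ and the idea of counting dimensions stratum by stratum, applied there to the zeros of $\widetilde{df}$. Bao, Xiong and Yang \cite{BXY} pull back characteristic cycles of \'etale sheaves by the same section to define a localised zero-cycle class. The main result we quote is the classical intersection formula for a single holomorphic function, Theorem \ref{thm:index}.

\section{Preliminaries}

\subsection{Euler integrals and Milnor numbers}
For a compact subanalytic set $K$, we write $\int_K\alpha$ for the integral of $\alpha$ with respect to the Euler characteristic. It is additive and satisfies Fubini's theorem for analytic maps \cite[\S9.7]{KS}. All balls below are closed balls in local coordinates. We shall use the following standard consequence of Thom's first isotopy lemma twice.

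\begin{lemma}\label{lemma:jump}
Let $\alpha$ be a constructible function on $M$, let $K\subset M$ be compact and subanalytic, and let $u$ be a holomorphic map from a neighbourhood of $K$ to $\mathbb C^k$. Put $K_w=K\cap u^{-1}(w)$ and fix $v\in\mathbb C^k$. Suppose that near $K_v$ the set $K$ has a subanalytic Whitney stratification with $\alpha$ constant on strata, and that $u$ is a submersion on the strata at all points of $K_v$ except finitely many points $z_i\in\Int K$. Then for sufficiently small balls $B_i$ centred at the $z_i$, and then for $w$ sufficiently close to $v$,
\[
\int_{K_w}\alpha-\int_{K_v}\alpha=\sum_i\Big(\int_{B_i\cap u^{-1}(w)}\alpha-\alpha(z_i)\Big).
\]
\end{lemma}

\begin{proof}
For small $B_i$, the sphere $\partial B_i$ is transverse to the strata of $K_v$, and the local conic structure gives $\int_{B_i\cap K_v}\alpha=\alpha(z_i)$. Over a neighbourhood of $v$, the set $K\setminus\bigcup\Int B_i$ therefore inherits a Whitney stratification in which the spheres are unions of strata, and $u$ is a proper stratified submersion on it. By the isotopy lemma \cite[Part I, \S1.5]{GM}, the integral of $\alpha$ over $K_w\setminus\bigcup B_i$ is independent of $w$ near $v$. Now add the contributions of the balls.
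\end{proof}

The next fact is needed for $(\ast)$ to make sense.

\begin{proposition}\label{prop:constructible}
The function $\mu_f$ is constructible.
\end{proposition}

\begin{proof}
The question is local, so write $f=(f_1,\ldots,f_n)$ near $x$ with $f(x)=0$, and put $f^{(k)}=(f_1,\ldots,f_k)$. If $f^{(k)}$ defines an ICIS at $x$, change $f_1,\ldots,f_k$ linearly so that the last coordinate axis of $\mathbb C^k$ meets the discriminant germ at most at $0$. Then $f^{(k-1)}$ defines an ICIS too. So we may assume that every $f^{(k)}$ defines an ICIS at $x$, hence at every $z$ near $x$. The L\^e-Greuel formula \cite{Le,Gre}, \cite[(5.11)]{Loo} states that
\[
\mu_{f^{(k)}}(z)+\mu_{f^{(k-1)}}(z)=\dim\mathscr O_{M,z}/I_{k,z}=:\lambda_k(z),\qquad \mu_{f^{(0)}}=0,
\]
where $I_{k,z}$ is generated by the $f_i-f_i(z)$ for $i<k$ and the $k\times k$ Jacobian minors of $f^{(k)}$. By Nakayama's lemma, $\lambda_k(z)\geq j$ if and only if $\dim\mathscr O_{M,z}/(I_{k,z}+\mathfrak m_z^j)\geq j$. This is an upper bound on the rank of a matrix of Taylor coefficients, holomorphic in $z$, so it defines an analytic set. Hence each $\lambda_k$ is constructible, and so is $\mu_f=\sum_k(-1)^{n-k}\lambda_k$.
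\end{proof}

\subsection{Characteristic cycles and Chern classes}\label{section:cc}
We refer to \cite{Mac,MS} for the following definitions. A constructible function on $M$ is uniquely a locally finite sum $\alpha=\sum a_V\Eu_V$ of local Euler obstructions of irreducible closed analytic sets $V$. Let $T^*_VM$ be the conormal space of $V$, and let $\nu:\widetilde V\to V$ be the Nash blowup, with Nash bundle $\widetilde T\subset\nu^*TM$. Then
\[
c_*(\alpha)=\sum a_V\,\nu_*\big(c(\widetilde T)\cap[\widetilde V]\big),\qquad
\CC(\alpha)=\sum(-1)^{\dim V}a_V\,[T^*_VM].
\]
If $\alpha$ is constant on the strata of a complex analytic Whitney stratification, the support $|\CC(\alpha)|$ lies in the union of the conormal bundles of the strata, which is a closed analytic subset of $T^*M$.

\begin{theorem}[{Dubson, Ginsburg, L\^e, Sabbah; see \cite[Corollary 0.3]{Sch}}]\label{thm:index}
Let $h:(M,x)\to(\mathbb C,0)$ be a holomorphic germ such that $dh_z\notin|\CC(\alpha)|$ for $z\neq x$. Let $F_h=B_\epsilon\cap h^{-1}(w)$, with $0<|w|\ll\epsilon\ll1$, be its Milnor fibre. Then the local intersection number of the graph of $dh$ with $\CC(\alpha)$ is
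\[
\#_x\big([dh]\cap\CC(\alpha)\big)=\alpha(x)-\int_{F_h}\alpha.
\]
\end{theorem}

Next let $\pi:P\to M$ be a projective bundle, let $\xi$ be a line bundle on $P$, and put $E=\Hom(\xi,\pi^*T^*M)$. Evaluation on a local frame of $\xi$ is a locally defined submersion $E\to T^*M$. The inverse image of a conic set or cycle $L$ in $T^*M$ does not depend on the frame, so it defines a set or cycle $L^\xi$ in $E$. In particular $\CC(\alpha)^\xi$ is a cycle of codimension $m$.

The following is a form of the description of $c_*$ due to Sabbah and Ginsburg \cite{Sab,Gin}; compare \cite[Theorem 1.1]{AMSS}. We derive it from the definitions.

\begin{proposition}\label{prop:twist}
Let $\tau=c_1(\xi)$. For any section $s$ of $E$,
\[
s^*[\CC(\alpha)^\xi]=\sum_k\pi^*c_*(\alpha)_k\cdot\tau^k\quad\text{in }H^{2m}(P).
\]
\end{proposition}

\begin{proof}
Let $\alpha=\Eu_V$ and $d=\dim V$. Pull all bundles back to $\widetilde P=P\times_M\widetilde V$, and let $\tilde\nu:\widetilde P\to P$ be the projection. The kernel of the surjection
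\[
\tilde\nu^*E\longrightarrow Q=\Hom(\xi,\widetilde T^\vee)
\]
maps properly and bimeromorphically onto $(T^*_VM)^\xi$. Being a subbundle with quotient $Q$, it has as its class in $H_*(\tilde\nu^*E)$ the pull-back of $c_d(Q)\cap[\widetilde P]$. Pull-back along a bundle projection commutes with proper push-forward, and $s^*$ is inverse to the pull-back from $P$ to $E$. Therefore
\[
s^*[(T^*_VM)^\xi]=\tilde\nu_*\big(c_d(Q)\cap[\widetilde P]\big)
=(-1)^d\sum_k\pi^*\nu_*\big(c_{d-k}(\widetilde T)\cap[\widetilde V]\big)\cdot\tau^k,
\]
as required. For a locally finite sum $\sum a_V\Eu_V$, make the same computation on the disjoint union of the $\widetilde V$, which is proper over $M$.
\end{proof}

\section{The characteristic cycle of the nearby cycles}

Since $f|_C$ has discrete fibres, the rank theorem shows that on any irreducible analytic subset of $C$ the map $f$ is an immersion outside a proper analytic subset. By induction on dimension and Proposition \ref{prop:constructible}, we can thus fix a complex analytic Whitney stratification of $C$ such that, on each stratum, $f$ is an immersion and $\mu_f$ is constant. As $df$ has rank less than $n$ along $C$, it follows that
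\begin{equation}\label{eq:dimC}
\dim C<n.
\end{equation}
Adding the open stratum $M\setminus C$ gives a Whitney stratification of $M$. Let $\Lambda\supset|\CC(\chi_f)|$ be the union of the conormal bundles of its strata.

\subsection{Vanishing cycles for functions from the target}
Fix $x\in M$ and take any coordinates on $N$ centred at $f(x)$. As in the definition of the Milnor fibration, choose a small ball $B$ centred at $x$ and then a much smaller ball $D$ centred at $f(x)$. Over a neighbourhood of $D$, the map $f|_{\partial B}$ is a submersion, and in particular $\partial B$ misses $C$. For $w$ in the dense subset $D\setminus f(B\cap C)$ of $D$, the set $B\cap f^{-1}(w)$ is the Milnor fibre at $x$.

The first lemma is the local form of the Yomdin-Nakai formula. In the language of \cite{FM}, it says that $\chi_f$ satisfies the local Euler condition.

\begin{lemma}\label{lemma:euler}
For every $v\in D$ we have $\int_{B\cap f^{-1}(v)}\chi_f=\chi_f(x)$.
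\end{lemma}

\begin{proof}
The set $B\cap f^{-1}(v)$ contains finitely many critical points $z_i$, all in $\Int B$. Apply Lemma \ref{lemma:jump} to $K=B$ with strata $\Int B$ and $\partial B$, taking $\alpha=1$, $u=f$ and $w\in D\setminus f(B\cap C)$. We get
\[
\chi_f(x)-\chi\big(B\cap f^{-1}(v)\big)=\sum_i\big(\chi_f(z_i)-1\big).
\]
This is the claim, since $\chi_f=1$ at all other points of the fibre.
\end{proof}

The second lemma is an instance of the principle that vanishing cycles commute with proper direct images.

\begin{lemma}\label{lemma:vanish}
Let $g:(N,f(x))\to(\mathbb C,0)$ be a submersive holomorphic germ and let $h=g\circ f$. If $dh_z\notin\Lambda$ for all $z\neq x$ near $x$, then
\[
\#_x\big([dh]\cap\CC(\chi_f)\big)=0.
\]
\end{lemma}

\begin{proof}
Take $g$ as one of the coordinates on $N$, and choose $B$ and $D$ as above, with $B$ so small that the hypothesis holds on it. Over a neighbourhood of $D$, the ball $B$ is Whitney stratified by $\partial B$ and the finitely many nonempty sets $S\cap\Int B$, where $S$ is a stratum of $M$. On each of these strata $T$, the function $h$ is a submersion away from $x$. For $T=\partial B$ this holds because $f|_{\partial B}$ and $g$ are submersions, and for the others it is the hypothesis.

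By Sard's theorem we can shrink the radius $\eta$ of $D$ so that $\eta^2$ is a regular value of $\|f\|^2$ on each manifold $(T\cap h^{-1}(0))\setminus\{x\}$. Put $K=B\cap f^{-1}(D)$ and $K_w=K\cap h^{-1}(w)$. Near $K_0$, the sets $T\cap\{\|f\|<\eta\}$ and $T\cap\{\|f\|=\eta\}$ then form a Whitney stratification of $K$, and $h$ is still a submersion on the strata away from $x$. For small $w\neq0$, Lemma \ref{lemma:jump} and Theorem \ref{thm:index} give
\[
\int_{K_0}\chi_f-\int_{K_w}\chi_f=\chi_f(x)-\int_{F_h}\chi_f=\#_x\big([dh]\cap\CC(\chi_f)\big).
\]
On the other hand, $D\cap g^{-1}(w)$ is a ball (a point if $n=1$) whenever $|w|<\eta$. Integrating first along the fibres of $f$ and using Lemma \ref{lemma:euler}, we find
\[
\int_{K_w}\chi_f=\chi_f(x)\cdot\chi\big(D\cap g^{-1}(w)\big)=\chi_f(x)
\]
for all such $w$, including $w=0$. So the difference above is zero.
\end{proof}

\subsection{The pull-back of the characteristic cycle}
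Let $P=\mathbf P(f^*T^*N)$, the manifold of dimension $m+n-1$ whose points are the pairs $(x,[\beta])$ with $0\neq\beta\in T^*_{f(x)}N$. Let $\xi$ be the tautological line subbundle, and let $E$ be as in \S\ref{section:cc}. The maps $\beta\mapsto\beta\circ df_x$ define a section $\widetilde{df}$ of $E$.

\begin{proposition}\label{prop:zero}
We have $\widetilde{df}^{\,*}[\CC(\chi_f)^\xi]=0$ in $H^{2m}(P)$.
\end{proposition}

\begin{proof}
The closed analytic set $W=\widetilde{df}^{\,-1}(\Lambda^\xi)$ is the locally finite union, over the strata $S$, of the sets
\[
W_S=\{(x,[\beta])\ |\ x\in S\text{ and }\beta\text{ vanishes on }df(T_xS)\}.
\]
For $S=M\setminus C$ this set is empty. For $S\subset C$ of dimension $k$ it is a $\mathbb P^{n-k-1}$-bundle over $S$, because $f|_S$ is an immersion. Hence $W$ is empty or of pure dimension $n-1$. Pulling back the class of $\CC(\chi_f)^\xi$ with supports in $\Lambda^\xi$, we obtain an element of
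\[
H^{2m}(P,P\setminus W)\cong H_{2(n-1)}(W),
\]
that is, a locally finite integral combination of the irreducible components of $W$. The coefficient of a component is found by restricting to any $m$-dimensional complex disc which crosses it transversally at a smooth point of $W$. We show that every coefficient is zero.

Let $p=(x,[\beta])$ be a smooth point of $W$, let $S$ be the stratum containing $x$, and let $k=\dim S<n$. Then $W=W_S$ near $p$, as both are manifolds of dimension $n-1$ there. Choose coordinates $y_1,\ldots,y_n$ centred at $f(x)$ such that $f$ maps the germ $(S,x)$ isomorphically onto $\{y_{k+1}=\cdots=y_n=0\}$ and $\beta=dy_n$. Write the points of $P$ near $p$ as $(z,[dy_n+\sum_{i<n}\beta_i\,dy_i])$. Then $W$ is given by
\[
z\in S,\qquad\beta_1=\cdots=\beta_k=0.
\]
Take the usual test function of stratified Morse theory,
\[
g=y_n+y_1^2+\cdots+y_k^2,
\]
and put $h=g\circ f$. Consider the local section $\sigma(z)=(z,[dg_{f(z)}])$ of $P$, which passes through $p$. The equations of $W$ pull back under $\sigma$ to
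\[
z\in S,\qquad 2y_1(f(z))=\cdots=2y_k(f(z))=0.
\]
Since $y_1\circ f,\ldots,y_k\circ f$ are coordinates on $S$, the section $\sigma$ meets $W$ transversally, and locally only at $p$.

In the frame $dg$ of $\sigma^*\xi$ we have $\widetilde{df}\circ\sigma=dh$. Therefore $(dh)^{-1}(\Lambda)=\sigma^{-1}(W)=\{x\}$ near $x$, and the coefficient of the component through $p$ is $\#_x([dh]\cap\CC(\chi_f))$. It is zero by Lemma \ref{lemma:vanish}.
\end{proof}

\section{Chern classes of the nearby and vanishing cycles}

\begin{proof}[Proof of Theorem \ref{thm:div}]
By the projective bundle theorem, $t\mapsto c_1(\xi)$ induces an isomorphism
\[
R[t]\big/\big(c(f^*TN;t)\big)\cong H^{\rm even}(P),
\]
the relation being $c_n(\xi\otimes\pi^*f^*TN)=0$. By Proposition \ref{prop:twist} the image of $c(\chi_f;t)$ is $\widetilde{df}^{\,*}[\CC(\chi_f)^\xi]$, and this is zero by Proposition \ref{prop:zero}.
\end{proof}

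\begin{proof}[Proof of the Main Theorem]
Put $a(t)=c(TM;t)$, $b(t)=c(f^*TN;t)$ and
\[
q(t)=t^l+\bar c_1(f)t^{l-1}+\cdots+\bar c_l(f).
\]
The definition of the $\bar c_i(f)$ says that $a(t)=b(t)\sum_{i\geq0}\bar c_i(f)t^{l-i}$ in $R[t,t^{-1}]$. Hence the polynomial
\[
b(t)q(t)-a(t)=-b(t)\sum_{i>l}\bar c_i(f)t^{l-i}
\]
has degree less than $n$, and it is congruent to $-a(t)$ modulo $b(t)$.

The polynomial $(-1)^lc(\mu_f;t)=c(\chi_f;t)-a(t)$ has the same two properties. The first follows from \eqref{eq:dimC}, since $\mu_f$ is supported on $C$, and the second is Theorem \ref{thm:div}. As $b(t)$ is monic of degree $n$, the two polynomials are equal:
\[
(-1)^lc(\mu_f;t)=b(t)q(t)-a(t)=-b(t)\sum_{i>l}\bar c_i(f)t^{l-i}.
\]
Setting $t=1$ gives $(\ast)$.
\end{proof}

\end{document}
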